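\documentclass[letterpaper,12pt]{amsart}
\title[Separation Number]{The Separation Number for Phylogenetic Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{abstract}
We show that a mixture of $r$ general Markov models is identifiable at every positive, nonsingular parameter value once its trees are pairwise more than $C\log r$ rearrangements apart, and that the logarithm is best possible. We also show that the number of classes one tree needs to mimic another is exponential in the distance between them. The proofs compare ranks of a randomly chosen flattening.
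\end{abstract}

\maketitle

Let $X$ be a finite set with at least three elements, and write $\calt_X$ for the unrooted binary trees with leaves labeled by $X$. The restriction of $T\in\calt_X$ to $K\subseteq X$ is $T|_K$, and our other terminology follows \cite{SS}. A \emph{tree bisection and reconnection} move deletes an edge and joins the two pieces by a new edge. Let $d(T,U)$ be the least number of moves from $T$ to $U$. By \cite{AS}, $d(T,U)+1$ is the least number of parts in an \emph{agreement forest}, that is, a partition of $X$ into sets $Y$ with $T|_Y=U|_Y$ that span disjoint subtrees both in $T$ and in $U$.

Fix a number of states $\kappa\ge2$ and put $V_K=\bigotimes_{x\in K}\rr^\kappa$. A root for $T$, a distribution at the root, and a Markov matrix on each edge determine a joint distribution $P\in V_X$ at the leaves, called a \emph{tree distribution} on $T$. It is \emph{regular} if the root distribution is positive and every matrix is invertible with positive entries. The condition on the matrices holds in every continuous time model with irreducible rate matrices and positive, finite branch lengths. A regular distribution can be rerooted at any vertex, and its marginal $P|_K$ is regular on $T|_K$.

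A \emph{mixture} with $r$ classes is an unordered list of $r$ triples $(w_i,P_i,T_i)$, where $P_i$ is a tree distribution on $T_i\in\calt_X$ and the weights $w_i$ are positive with sum one. Its distribution is $\sum_i w_iP_i$. The mixture is regular if all the $P_i$ are.

\begin{defn}
A mixture with $r$ classes is \emph{identifiable} if no other mixture with at most $r$ classes, regular or not, has the same distribution. It is \emph{$D$-separated} if $d(T_i,T_j)>D$ for all $i\ne j$. The \emph{separation number} $S_\kappa(r)$ is the least integer $D\ge0$ such that every regular $D$-separated mixture with at most $r$ classes, on any number of leaves, is identifiable.
\end{defn}

Sullivant \cite{Sul} proved that a list of $r$ trees is determined by its restrictions to sets of $3(\lfloor\log_2r\rfloor+1)+1$ leaves, which is within one of a lower bound of Humphries \cite{Hum}. The purpose of this disentangling bound is to help decide when the distribution of a mixture determines its trees. Most answers to that question hold for generic parameters only. They cover two or three classes under group-based models \cite{APRS,LS}, and many classes on trees with a common substructure \cite{RS,KS}. Exceptional parameters do exist: a mixture on one tree can mimic a distribution on another \cite{SSH,MS,SV}. For two classes under the symmetric two-state model, an unmixed distribution can be mimicked only from a neighboring tree \cite{MMS}. Allman, Rhodes and Sullivant \cite{ARS} showed that $\kappa-1$ classes on one tree never mimic a regular distribution on another, and traced the known small examples to local over-parameterization. Mossel and Roch \cite{MR} proved identifiability for typical mixtures of a fixed number of large, independently labeled trees with bounded branch lengths, and asked what happens for similar trees.

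The reason to study $S_\kappa(r)$ is that a generic theorem does not say whether a given mixture is identifiable. It also need not apply to a submodel, such as one with a molecular clock or with parameters shared between classes, since the whole submodel may be exceptional. Separation is a condition on the trees alone. When it suffices, all weights and all class distributions are determined, and hence so are the Markov matrices, up to relabeling the states at internal vertices \cite{Cha}.

Our main result finds the order of growth of the separation number. Throughout, $C$ is an absolute constant, independent of $\kappa$ and of the number of leaves.

\begin{thm}\label{thm:main}
For all $r$ and $\kappa$ we have $S_\kappa(r)\le C\log_2(2r)$. For fixed $\kappa$ and all large $r$ we have $S_\kappa(r)>\frac14\log_\kappa r$.
\end{thm}

It will follow that for almost every list of up to $2^{n/(4C)-1}$ trees on $n$ leaves, \emph{every} regular mixture on those trees is identifiable. The same method settles the order of the number of classes needed for mimicking, on a logarithmic scale, for all pairs of trees and all regular parameters.

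\begin{thm}\label{thm:mimic}
Let $P$ be regular on $T$. If $P$ is the distribution of a mixture with $r$ classes on $U_1,\ldots,U_r$, then $d(T,U_j)\le C\log_2r$ for some $j$. Conversely, for every $U\in\calt_X$, $P$ is the distribution of a regular mixture with at most $(2\kappa)^{d(T,U)}$ classes, all on $U$.
\end{thm}

Models of rate variation put several classes on each tree. For these we have the following version, in which the linear dependence on $s$ is also necessary.

\begin{thm}\label{thm:rates}
Suppose two regular mixtures have the same distribution. Suppose each has at most $r$ classes, at most $s$ of them on any one tree, and has its distinct trees pairwise more than $C(s+\log_2r)$ apart. Then there is a bijection between the two sets of trees such that corresponding trees are at most $C(s+\log_2r)$ apart and carry the same partial sum $\sum w_iP_i$.
\end{thm}

Finally, a little more separation gives a disentangling theorem for distributions.

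\begin{thm}\label{thm:local}
Two regular $C\log_2^2(2r)$-separated mixtures with at most $r$ classes are equal if their distributions have the same marginals on all sets of at most $C\log_2^3(2r)$ leaves.
\end{thm}

We first reduce the upper bounds to two statements about flattenings. For disjoint $A,B\subseteq X$, let $\ell_T(A,B)$ be the least number of edges separating $A$ from $B$ in $T$. This is the parsimony score, and by Menger's theorem it is the largest number of disjoint paths from $A$ to $B$. (Paths between leaves of a binary tree are edge disjoint exactly when they are vertex disjoint.) Put $\lambda_T(Y)=\ell_T(Y,X\setminus Y)$. The \emph{flattening} of a tensor in $V_{A\cup B}$ is that tensor viewed as a matrix in $V_A\otimes V_B$. We use the following formula of Snyman, Fox and Bryant; see also \cite{CF}.

\begin{thm}\cite[Theorem 1]{SFB}\label{thm:sfb}
If $P$ is regular on $T$, then the flattening of $P|_{A\cup B}$ has rank $\kappa^{\ell_T(A,B)}$.
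\end{thm}

A \emph{pairing} $\Pi$ is a set of disjoint ordered pairs of leaves. Let $A$ and $B$ be the sets of first and second entries, and put $\ell_T(\Pi)=\ell_T(A,B)$. The tree $T$ \emph{links} $\Pi$ if the paths joining the pairs are disjoint. Given a tensor $F$, apply a linear functional at each unpaired leaf and flatten the result. Let $\rho_\Pi(F)$ be the largest rank obtained in this way. For $F\ne0$, the \emph{defect} is
$$\delta_\Pi(F)=|\Pi|-\log_\kappa\rho_\Pi(F).$$
We need three elementary facts.

\begin{enumerate}
\item[(i)] The function $\rho_\Pi$ is subadditive, and $\rho_\Pi(Q)\le\kappa^{\ell_U(\Pi)}$ for every tree distribution $Q$ on $U$. Indeed, fixing the state at one end of each edge of a minimum cut writes the flattening as a sum of that many matrices of rank at most one.
\item[(ii)] Neither discarding a pair nor applying a functional at an unpaired leaf can increase $\rho$. In particular, $\delta_\Pi(F)\le\delta_{\Pi'}(F)+|\Pi\setminus\Pi'|$ for $\Pi'\subseteq\Pi$.
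\item[(iii)] If $T$ links $\Pi$, then $U$ links a pairing obtained by discarding at most $d(T,U)$ pairs. Indeed, $d(T,U)$ edges of $T$ separate the parts of a smallest agreement forest, and we discard the pairs whose paths use them.
\end{enumerate}

The first of our two statements says that a few classes cannot cancel much of each other's rank without cancelling completely. The second provides a flattening in which all distant trees have small rank.

\begin{prop}\label{prop:rank}
Let $F\ne0$.
\begin{enumerate}
\item[(a)] If $F$ is a linear combination of $s$ regular distributions on trees that all link $\Pi$, then $\delta_\Pi(F)\le30s$.
\item[(b)] If $F=P-\gamma Q$, where $P$ is regular on a tree that links $\Pi$, $\gamma\in\rr$, and $Q$ is any tree distribution on any tree, then $\delta_\Pi(F)\le30$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:random}
There is an absolute constant $c\in(0,1]$ with the following property. For every $T\in\calt_X$ there is a random pairing $\Pi$, linked by $T$, such that for all $U\in\calt_X$,
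$$\Pr\big[\ell_U(\Pi)>|\Pi|-c\,d(T,U)\big]\le e^{-c\,d(T,U)}.$$
\end{prop}

We combine them by a union bound over a random flattening, a strategy used for multilinear formulas by Raz \cite{Raz} and for sums of branching programs in \cite{CKSS}.

\begin{lemma}\label{lem:near}
Suppose $F\ne0$ and $\delta_\Pi(F)\le t$ for every $\Pi$ linked by $T$. If $F$ is a linear combination of $m$ tree distributions on $U_1,\ldots,U_m$, then $d(T,U_j)\le(t+\log_2m)/c$ for some $j$.
\end{lemma}

\begin{proof}
Otherwise $\sum_je^{-c\,d(T,U_j)}<1$. By Proposition \ref{prop:random}, some $\Pi$ linked by $T$ then has $\ell_{U_j}(\Pi)<|\Pi|-t-\log_2m$ for all $j$. Now (i) gives $\rho_\Pi(F)<\kappa^{|\Pi|-t}$, a contradiction.
\end{proof}

\begin{proof}[Proof that $S_\kappa(r)\le C\log_2(2r)$]
Put $R=(30+\log_2(2r))/c$. Let $(w_i,P_i,T_i)$ be a regular $2R$-separated mixture with at most $r$ classes. Let $(w'_j,Q_j,U_j)$ be a mixture with the same distribution and no more classes than the first.

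Each $P_i$ is a linear combination of the other classes of the two mixtures. By Theorem \ref{thm:sfb} it has defect zero for every pairing linked by $T_i$, so Lemma \ref{lem:near} puts the tree of one of these classes within $R$ of $T_i$. By separation, this tree is some $U_j$, and no $U_j$ is within $R$ of two of the $T_i$. The mixtures therefore have equally many classes. After renumbering, $d(T_i,U_j)\le R$ if and only if $i=j$.

The tensor $w_iP_i-w'_iQ_i$ is a linear combination of classes whose trees are all more than $R$ from $T_i$. By Proposition \ref{prop:rank}(b) and Lemma \ref{lem:near}, it is zero. Summing its entries gives $w_i=w_i'$, and so $P_i=Q_i$. Finally, every split of $U_i$ gives a flattening of $P_i$ of rank at most $\kappa$, and is therefore a split of $T_i$ by Theorem \ref{thm:sfb}. Hence $U_i=T_i$.
\end{proof}

The first assertion of Theorem \ref{thm:mimic} is Lemma \ref{lem:near} with $F=P$ and $t=0$.

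\begin{proof}[Proof of Theorem \ref{thm:rates}]
Put
$$R_1=(30s+\log_2(2r))/c,\qquad R_2=(60s+R_1+\log_2(2r))/c.$$
For $C$ large enough, distinct trees of the same mixture are more than $R_1+R_2\ge2R_1$ apart. Let $F$ be the partial sum carried by a tree $T$ of either mixture. By Proposition \ref{prop:rank}(a) and Lemma \ref{lem:near}, the other mixture has a tree $T'$ within $R_1$ of $T$. This tree is unique by separation, so we obtain a bijection.

Let $F'$ be the partial sum on $T'$. If $F\ne F'$, then (ii), (iii) and Proposition \ref{prop:rank}(a) give $\delta_\Pi(F-F')\le60s+R_1$ for all $\Pi$ linked by $T$. But $F-F'$ is a linear combination of the remaining classes, whose trees are more than $R_2$ from $T$. This contradicts Lemma \ref{lem:near}.
\end{proof}

To prove Proposition \ref{prop:rank}, we show how to remove a subtree of any size at a bounded cost in defect. A \emph{branch} on $Y$ is a binary tree with leaves $Y$ and one further leaf, the root, together with a positive invertible Markov matrix on each edge. The edge at the root is the \emph{stem}. We denote a branch by the linear map $E:\rr^\kappa\to V_Y$ that sends the unit vector $e_y$ to the distribution on $Y$ given state $y$ at the root. If the stem has matrix $M$ and is followed by branches $E'$ and $E''$, then
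\begin{equation}\label{eq:branch}
E(e_y)=\sum_xM(y,x)\,E'(e_x)\otimes E''(e_x).
\end{equation}
A functional on $V_Y$ is \emph{simple} if it sums over all leaves but one and applies an arbitrary functional at that leaf. Summing over all leaves but one turns $E$ into an invertible matrix. Hence $E$ is injective, and every functional on $V_Y$ agrees with a simple one on $\im E$. We say that $G\in V_Y\otimes V_K$ \emph{lies over} $E$ if $G\in\im E\otimes V_K$.

\begin{lemma}\label{lem:diag}
Let $E$ be a branch that links a pairing of $k$ pairs in $Y$. Apply a nonzero nonnegative functional at each unpaired leaf, and let $E_y$ be the resulting flattening of $E(e_y)$. There are positive vectors $\xi_1,\ldots,\xi_{\kappa^k}\in\rr^\kappa$ such that, after invertible row and column operations independent of $y$,
$$E_y=\diag\big(\xi_1(y),\ldots,\xi_{\kappa^k}(y)\big)\quad\text{for all }y.$$
If $k\ge1$, these vectors can be partitioned into $\kappa^{k-1}$ bases of $\rr^\kappa$.
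\end{lemma}

\begin{proof}
We use induction on $|Y|$, the case of one leaf being clear. Let $v$ be the lower end of the stem. If $v$ is on none of the paths, diagonalize $E'$ and $E''$ in \eqref{eq:branch}. The vectors for $E$ are then $M\diag(\xi'')\xi'$. If $E'$, say, contains a pair, then for each fixed $\xi''$ the invertible matrix $M\diag(\xi'')$ carries bases to bases.

Now suppose $v$ is on the path of a pair $(a,b)$. Every other pair lies in one of the branches hanging below this path. Diagonalizing those branches makes $E_y$ block diagonal, with $\kappa\times\kappa$ blocks whose rows and columns are the states of $a$ and $b$. Each block has the form
$$N_a^{\top}\diag\big(M(y,1),\ldots,M(y,\kappa)\big)N_b,$$
where $N_a$ and $N_b$ are products of edge matrices and positive diagonal matrices. They are invertible and independent of $y$, so we can remove them. The vectors contributed by each block are then the columns of $M$.
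\end{proof}

\begin{lemma}\label{lem:prune}
Let $G\in V_Y\otimes V_K$ lie over $E$. Let $\Pi=\Pi_Y\cup\Pi_K$, where $\Pi_Y$ is a pairing in $Y$ linked by $E$ and $\Pi_K$ is a pairing in $K$. If $\psi$ is a functional on $V_Y$ with $\psi G\ne0$, then $\delta_\Pi(G)\le\delta_{\Pi_K}(\psi G)+1$.
\end{lemma}

\begin{proof}
If $\Pi_Y$ is empty, replace $\psi$ by a simple functional and use (ii). Otherwise write $G=\sum_yE(e_y)\otimes G_y$, so that $\psi G=\sum_y\mu(y)G_y$ for some $\mu\in\rr^\kappa$. Choose functionals at the unpaired leaves of $K$ that attain $\rho_{\Pi_K}(\psi G)$, and let $N_y$ be the resulting flattening of $G_y$. By Lemma \ref{lem:diag}, $G$ has a flattening equivalent to the direct sum over $\omega$ of the matrices $\sum_y\xi_\omega(y)N_y$. Since $\mu$ is in the span of each basis, the ranks of the summands belonging to one basis add up to at least $\rho_{\Pi_K}(\psi G)$. There are $\kappa^{|\Pi_Y|-1}$ bases.
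\end{proof}

Suppose $E$ is the branch below an edge of a tree that links $\Pi$. At most one path uses its stem. To \emph{prune} $E$ is to discard that pair and apply Lemma \ref{lem:prune}. This costs at most $2$ in defect and leaves the pairs disjoint from $Y$. We use pruning to eliminate classes one at a time, in the spirit of identity tests for sums of read-once polynomials \cite{ShV}. A \emph{product functional} on $V_W$ is a tensor product of functionals at the individual leaves.

\begin{lemma}\label{lem:induct}
Let $W\subseteq X$ with $|W|\ge2$, let $\phi$ be a product functional on $V_W$, and let $\Pi$ be a pairing in $X\setminus W$. Let $F$ be a linear combination of regular distributions $P_1,\ldots,P_s$ on trees $T_1,\ldots,T_s$ that all link $\Pi$. If $G=\phi F\ne0$, then
$$\delta_\Pi(G)\le8|W|+30(s-1).$$
\end{lemma}

\begin{proof}
We use induction on $s$. Root $P_s$ at a leaf in $W$, and let $H$ be the subtree of $T_s$ spanned by $W$. Every edge of $T_s$ outside $H$ is the stem of a branch of $P_s$, which we call a \emph{free} branch. The tensor $\phi P_s$ lies over every free branch. A \emph{reduction} consists of at most three free branches with disjoint leaf sets, over each of which $G$ lies, and a functional on each, whose tensor product $\psi$ annihilates $\phi P_s$ but not $G$.

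Suppose there is a reduction. Then $s\ge2$. Replacing its functionals by simple ones changes neither $\psi G$ nor $\psi\phi P_s$. Thus $\psi G$ is obtained from a linear combination of marginals of $P_1,\ldots,P_{s-1}$ by a product functional on at most $|W|+3$ leaves. Pruning the branches and applying induction gives
$$\delta_\Pi(G)\le6+8(|W|+3)+30(s-2)=8|W|+30(s-1).$$

Suppose from now on that there is no reduction. We claim that $G$ lies over every free branch $E$. This is clear if $E$ has one leaf. Otherwise, working up from the leaves, we may assume that $G$ lies over the branches $E'$ and $E''$ in \eqref{eq:branch}, so
$$G=\sum_{x,x'}E'(e_x)\otimes E''(e_{x'})\otimes G_{xx'}.$$
For $x\ne x'$, the pair of functionals that extracts $G_{xx'}$ annihilates $\phi P_s$. Hence $G_{xx'}=0$. Since $M$ is invertible, $\im E$ is spanned by the tensors $E'(e_x)\otimes E''(e_x)$, and the claim follows.

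Each vertex $v$ of degree two in $H$ is the root of one free branch $E_v$, and the leaf sets of these branches partition $X\setminus W$. By the claim,
$$G=\sum_yg(y)\bigotimes_vE_v(e_{y_v})$$
for a unique function $g$ of the states $y=(y_v)$. The vertices $v$ form at most $2|W|-3$ directed paths in $H$, which we call \emph{chains}. Call the end vertices of the chains \emph{outer} and the others \emph{inner}. There are at most $4|W|$ outer vertices.

Let $v$ be inner, with neighbors $u$ and $u'$ in its chain. The coefficients of $\phi P_s$ depend on $y_v$ only through the positive factor
$$m(y_v)=M_{uv}(y_u,y_v)M_{vu'}(y_v,y_{u'}).$$
Take functionals on $E_u$ and $E_{u'}$ that select states $y_u$ and $y_{u'}$, and a functional on $E_v$ that vanishes at $E_v(m)$. Together they annihilate $\phi P_s$, and hence $G$. So $g$, as a function of $y_v$ alone, is proportional to $m$. As this holds at every inner vertex,
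$$g(y)=h(y)\prod_{uv}M_{uv}(y_u,y_v),$$
where the product is over the edges of the chains and $h$ depends only on the outer states.

Fix outer states with $h\ne0$. Discard the pairs whose paths in $T_s$ meet an outer vertex. Then apply Lemma \ref{lem:prune} to each outer branch, with a functional that selects the fixed state. The total cost is at most $8|W|$. What remains is a nonzero multiple of a tensor product with one factor for each chain that has inner vertices, and each remaining pair belongs to a single factor. Such a factor has the form $E(e_y)$ with a coordinate functional applied at one leaf. Here $E$ consists of the chain and its inner branches, with the first vertex of the chain as root and the last as that leaf. By Lemma \ref{lem:diag} each factor has an invertible flattening, so the product has defect zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
For (a), choose coordinate functionals at two leaves whose product does not annihilate $F$, and discard the pairs containing these leaves. Lemma \ref{lem:induct} gives $\delta_\Pi(F)\le18+30(s-1)$. The same reasoning shows that
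\begin{equation}\label{eq:one}
\delta_\Pi(\phi P)\le18
\end{equation}
if $P$ is regular on a tree that links $\Pi$, and $\phi$ is a product functional on at most two unpaired leaves with $\phi P\ne0$.

For (b), let $T$ and $U$ be the trees of $P$ and $Q$, and regard both as hanging from the same leaf $z$. A \emph{clade} is the set of leaves below an edge. For a tensor $G$, let $\col_Y(G)\subseteq V_Y$ be the column space of its flattening in $V_Y\otimes V_{X\setminus Y}$. Call a clade $Y$ of $U$ \emph{shared} if $\col_Y(P)\subseteq\col_Y(Q)$. The second space has dimension at most $\kappa$, and the first has dimension $\kappa^{\lambda_T(Y)}$. So a shared clade is also a clade of $T$, both spaces equal the image of the branch of $P$ on $Y$, and $F$ lies over this branch.

Suppose $X\setminus\{z\}$ is shared. Choose a functional $\psi$ at $z$ with $\psi F\ne0$. Then $\psi F\in\col_{X\setminus\{z\}}(P)$, so $\psi F=\phi P$ for some functional $\phi$ at $z$. Discarding any pair containing $z$ and using \eqref{eq:one} gives $\delta_\Pi(F)\le19$.

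Otherwise let $Y$ be a minimal clade of $U$ that is not shared. If $Y$ is a single leaf, some functional there annihilates $Q$ but not $P$, and again $\delta_\Pi(F)\le19$. If not, $Y$ is the union of two shared clades $Y'$ and $Y''$. Summing last over the state where they meet in $U$ gives $Q=\sum_xa_x\otimes b_x\otimes Q_x$. By counting dimensions, the $a_x$ are a basis of $\col_{Y'}(P)$ and the $b_x$ are a basis of $\col_{Y''}(P)$. Thus $\col_Y(P)$ lies in the span of all the $a_x\otimes b_{x'}$, while $\col_Y(Q)$ lies in the span of the $a_x\otimes b_x$. In terms of the dual bases, the annihilator of $\col_Y(Q)$ is spanned by the functionals
$$a_x^*\otimes b_{x'}^*\quad(x\ne x')\qquad\text{and}\qquad\Big(\sum_x\mu_xa_x^*\Big)\otimes\Big(\sum_xb_x^*\Big),$$
where $\mu$ ranges over the vectors for which $\sum_x\mu_xa_x^*\otimes b_x^*$ is in the annihilator. One of these, say $\psi'\otimes\psi''$, does not annihilate $P$. Take $\psi'$ and $\psi''$ simple and prune the branches on $Y'$ and $Y''$. Applying \eqref{eq:one} to a marginal of $P$ gives $\delta_\Pi(F)\le22$.
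\end{proof}

We turn to Proposition \ref{prop:random}. The largest difference between the parsimony scores of a character on $T$ and on $U$ is known to be within a constant factor of $d(T,U)$ when the number of states is unrestricted \cite{JKS}, and within a logarithmic factor for two states \cite{Deen}. We need a two-state character that works for many trees $U$ at once.

A \emph{witness} for $(T,U)$ is a set $Y\subseteq X$ with $\lambda_U(Y)<\lambda_T(Y)\le3$. We first find many witnesses, using the decomposition into cherries and paths familiar from \cite{AS}.

\begin{lemma}\label{lem:witness}
There are at least $d(T,U)/50$ pairwise disjoint witnesses for $(T,U)$.
\end{lemma}

\begin{proof}
We may assume $|X|\ge4$. If the trees have a common cherry, replace it by one leaf and use induction, since witnesses and agreement forests both lift. So assume there is no common cherry. Then the $q\ge2$ cherries of $U$ are disjoint witnesses.

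The other leaves of $U$ hang from at most $2q-3$ paths, one leaf at each vertex, and so form at most $2q-3$ ordered lists. An interval of one of these lists has $\lambda_U\le2$ and omits at least four leaves. Adding a leaf to a set changes $\lambda_T$ by at most one, so a minimal interval with $\lambda_T\ge3$ is a witness. Call an interval \emph{clean} if all its subintervals have $\lambda_T\le2$. From each list, repeatedly remove the longest clean initial interval together with the next leaf, if there is one. For some $w$, this produces $w$ further disjoint witnesses, and partitions the lists into $w$ single leaves and at most $w+2q$ clean intervals.

A clean interval contains at most four leaves that belong to cherries of $T$. To see this, consider a subinterval with exactly four such leaves. It splits an even number of cherries. If it split two, their paths and a path from a third leaf inside to a third leaf outside would give $\lambda_T\ge3$. So it splits none. Given five successive cherry leaves, the first four would therefore be paired among themselves, and so would the last four, which is impossible.

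Removing these leaves cuts a clean interval into at most five intervals. Let $I$ be one of them, with $t\ge5$ leaves, and let $Y$ be a subinterval of $I$ with at least three leaves. Some vertex set $Z$ of $T$ has leaf set $Y$, has at most two boundary edges, and has a leaf in each component. A subtree inside $Z$ that is cut off by one edge contains no cherry, so it is a single leaf. It follows that $Z$ is connected, has two boundary edges, and consists of a path with one leaf attached at each vertex.

In particular the leaves of $I$ hang from a path of $t$ vertices in $T$. The $t-2$ consecutive triples of $I$ occupy its $t-2$ subpaths with three vertices. Successive triples share two leaves, so they occupy these subpaths in order. Since $t\ge5$, a vertex of the path is determined by the subpaths containing it. Hence $I$ has the same order in both trees, up to reversal. So $T|_I=U|_I$, and in each tree $I$ spans only its leaves and their neighbors.

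These intervals $I$, with all remaining leaves as singletons, form an agreement forest. Each clean interval contributes at most $4+5\cdot4=24$ parts. Therefore
$$d(T,U)\le2q+w+24(w+2q)\le50(q+w).$$
We found $q+w$ disjoint witnesses, so the lemma follows.
\end{proof}

Proposition \ref{prop:random} now follows from the next lemma, with $c=c_0/50$.

\begin{lemma}\label{lem:flow}
There is an absolute constant $c_0\in(0,1]$ with the following property. For every $T$ there is a random pairing $\Pi$, linked by $T$, such that whenever $(T,U)$ has $N$ disjoint witnesses,
$$\Pr\big[\ell_U(\Pi)>|\Pi|-c_0N\big]\le e^{-c_0N}.$$
\end{lemma}

\begin{proof}
Direct $T$ away from a leaf $z$. A \emph{flow} assigns $-1$, $0$ or $1$ to each edge so that, at each internal vertex, the incoming value is the sum of the two outgoing values. Its support is a union of disjoint paths between leaves. A flow thus defines a pairing linked by $T$, with sources $A$ and sinks $B$.

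A \emph{rule} at an internal vertex specifies an admissible pair of outgoing values for each incoming value. There are $2\cdot3\cdot2=12$ rules. Let $z$ choose the value of its edge and let each internal vertex choose a rule, all uniformly and independently. This determines a random flow $f$, and we let $\Pi$ be its pairing.

Call one of the $N$ witnesses $Y$ \emph{active} if $|A\cap Y|-|B\cap Y|=\lambda_T(Y)$. Take $\ell_U(\Pi)$ disjoint paths from $A$ to $B$ in $U$. At most $|B\cap Y|+\lambda_U(Y)$ of them start in $Y$, so each active witness contains a leaf of $A$ at which no path starts. Hence $|\Pi|-\ell_U(\Pi)$ is at least the number of active witnesses.

For each witness $Y$, let $Z_Y$ be a smallest vertex set of $T$ with leaf set $Y$ whose edge boundary $\partial Z_Y$ has size $\lambda_T(Y)$. These sets are pairwise disjoint. This follows from their minimality and the standard uncrossing inequality
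$$|\partial(Z\setminus Z')|+|\partial(Z'\setminus Z)|\le|\partial Z|+|\partial Z'|.$$
So each edge lies in at most two of the boundaries. Let $g$ be the flow along $\lambda_T(Y)$ disjoint paths from $Y$ to $X\setminus Y$. If $f=g$ on $\partial Z_Y$, then $Y$ is active. We show that this can be forced by prescribing the choices of a few vertices.

Let $\Gamma_t$ consist of the upper ends of the edges of $\partial Z_Y$ and their ancestors at most $t$ steps higher. The number of connected components of $\Gamma_t$ is nonincreasing in $t$ and lies between $1$ and $3$. For some $t\in\{0,2,4\}$ it is therefore the same for $\Gamma_t$ and $\Gamma_{t+2}$. Each component of $\Gamma_{t+2}$ then consists of one component of $\Gamma_t$, with top vertex $u$, together with the parent $u'$ and grandparent $u''$ of $u$, where these exist. If the component contains $z$, prescribe choices consistent with $g$ at all its vertices. Otherwise, let $u''$ send $0$ to $u'$ whatever it receives, let $u'$ send $g(u'u)$ to $u$ when it receives $0$, and prescribe choices consistent with $g$ at the other vertices. This forces $f=g$ on $\partial Z_Y$.

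The prescription involves only vertices of $\Gamma_6$, of which there are at most $21$. So it is met with probability at least $p=12^{-21}$. A given vertex belongs to the set $\Gamma_6$ of at most $2(2+4+\cdots+2^7)=508$ witnesses. We can therefore select at least $N/11000$ witnesses whose sets $\Gamma_6$ are disjoint, and their prescriptions are met independently. The number that are met has mean $\mu\ge pN/11000$. By the Chernoff bound it is less than $\mu/2$ with probability at most $e^{-\mu/8}$. Take $c_0=p/88000$.
\end{proof}

\begin{rmk}
The constant $C$ obtained from this argument is far too large for practical use. For particular trees one can instead exhibit a pairing. For example, if a single $\Pi$ linked by $T$ satisfies $\sum_j\kappa^{\ell_{U_j}(\Pi)-|\Pi|}<1$, then by (i) no mixture with trees $U_1,\ldots,U_r$ mimics a regular distribution on $T$.
\end{rmk}

Witnesses survive restriction to a few leaves. Combining this with a halving argument, like the one used for partial identifiers in \cite{WY}, proves the disentangling theorem.

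\begin{proof}[Proof of Theorem \ref{thm:local}]
We begin with two observations. First, if $N\ge1$ and $d(T,U)\ge50N$, then some $K$ with $|K|\le6N$ has $d(T|_K,U|_K)\ge c_0N$. Indeed, take $N$ disjoint witnesses $Y$, and for each take $\lambda_T(Y)$ disjoint paths from $Y$ to its complement in $T$. Let $K$ be the set of all their ends. The sets $Y\cap K$ are witnesses for $(T|_K,U|_K)$, and the bound follows from Lemma \ref{lem:flow} and (iii).

Second, a regular distribution $P$ is determined by its marginals on at most four leaves (compare \cite{Cha}). These marginals determine the quartets by Theorem \ref{thm:sfb}, and hence the tree. If $\{a,b\}$ is a cherry, then $P$ is obtained from $P|_{X\setminus\{b\}}$ by a linear map $V_{\{a\}}\to V_{\{a,b\}}$. This map is determined by $P|_{\{a,b,z\}}$ for any third leaf $z$, because $P|_{\{a,z\}}$ is invertible. Now use induction on $|X|$.

Suppose the two mixtures are different. Subtracting and collecting terms gives a sum $\sum_{i=1}^m\gamma_iP_i$, with $1\le m\le2r$ and all $\gamma_i\ne0$, whose marginals of the stated size vanish. The $P_i$ are distinct and regular, on trees $T_i$. Among any three of these trees, two are more than $CL^2$ apart, where $L=\log_2(2r)$. Put $R=(30+L)/c$ and
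$$B_K(i,t)=\{j:d(T_i|_K,T_j|_K)\le t\}.$$
Agreement forests restrict to agreement forests, so this ball can only shrink as $K$ grows.

Start with any $i$, any set $K$ of three leaves, and $t=(L+1)R$. Suppose $B_K(i,R)$ has at least three elements. Two of them, $j$ and $j'$, have trees more than $CL^2$ apart. For $C$ large enough, the first observation lets us add $O(L^2)$ leaves to get a set $K'$ with $d(T_j|_{K'},T_{j'}|_{K'})>2(L+1)R$. Then $B_{K'}(j,t-R)$ and $B_{K'}(j',t-R)$ are disjoint subsets of $B_K(i,t)$. Replace $K$ by $K'$, $t$ by $t-R$, and $i$ by the center of the smaller ball. Each such step at least halves $B_K(i,t)$, and this ball is nonempty while $t\ge0$. So after at most $L$ steps we have $|B_K(i,R)|\le2$ and $|K|=O(L^3)$.

Let $F$ be the sum of the one or two terms indexed by this ball. By the second observation, $F|_K\ne0$ after adding at most four leaves to $K$. For $C$ large enough, the marginal of the whole sum on $K$ vanishes. Hence $F|_K$ is a linear combination of distributions on trees more than $R$ from $T_i|_K$. This contradicts Proposition \ref{prop:rank}(b) and Lemma \ref{lem:near}.
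\end{proof}

It remains to construct mixtures showing that the bounds in Theorems \ref{thm:main}--\ref{thm:rates} have the right order. The first construction is a dimension count, an instance of the over-parameterization discussed in \cite{ARS}.

\begin{proof}[Proof that $S_\kappa(r)>\frac14\log_\kappa r$]
Let $n=\lfloor\log_\kappa r\rfloor$ and $D=\lfloor n/4\rfloor$. There are $(2n-5)!!=n^{n-o(n)}$ trees on $n$ leaves. At most $(2n)^{3D}$ of them are within $D$ moves of a given tree. For large $r$ we can therefore choose $\kappa^n+1$ trees pairwise more than $D$ apart. Put any regular distribution on each. These distributions are linearly dependent, and the coefficients of a dependence sum to zero. After scaling, its positive and negative parts are two different regular $D$-separated mixtures with the same distribution and at most $\kappa^n\le r$ classes each. One of them has at least as many classes as the other, and it is not identifiable. Hence $S_\kappa(r)\ge D+1>\frac14\log_\kappa r$.
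\end{proof}

The distributions were arbitrary, so this lower bound holds even within the Jukes--Cantor model. The same count shows that two independent uniform trees on $n$ leaves are within $n/4$ moves with probability at most $n^{-n/4+o(n)}$. So $r\le2^{n/(4C)-1}$ random trees are pairwise more than $C\log_2(2r)$ apart with probability tending to one. This proves the assertion made after Theorem \ref{thm:main}.

In the last two constructions, $J$ is the $\kappa\times\kappa$ matrix with all entries $1/\kappa$.

\begin{proof}[Proof of the converse in Theorem \ref{thm:mimic}]
By induction it suffices to show that $2\kappa$ classes are enough when $d(T,U)=1$. Any edge of a regular distribution can be subdivided without losing regularity: write its matrix as $M=M_1(M_1^{-1}M)$, with $M_1=(1-\epsilon)I+\epsilon J$ and $\epsilon>0$ small. Subdivide the edge deleted by the move, with split $Y|Y'$, and condition on the state of the new vertex. This writes $P$ as a convex combination of $\kappa$ products of a regular distribution on $T|_Y$ and one on $T|_{Y'}$.

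In one such product, subdivide the edges where the new edge of $U$ is attached. If a side is a single leaf, use that leaf. Let $\alpha$ and $\beta$ be the distributions at the two points of attachment. For small $\epsilon>0$, the matrices
$$\alpha\beta^{\top}\pm\epsilon(I-J)$$
are positive joint distributions with marginals $\alpha$ and $\beta$. They are also invertible. If $v$ is in the kernel of one of them, adding the rows gives $\beta^\top v=0$, so $v$ is constant, and hence zero. Using them as the joint distribution across the new edge gives two regular distributions on $U$ whose average is the product.
\end{proof}

Steel, Sz\'ekely and Hendy \cite{SSH} showed that mixtures on different trees can all share one distribution. The following explicit example of this phenomenon uses only linearly many classes.

\begin{proof}[Proof that the term linear in $s$ in Theorem \ref{thm:rates} is necessary]
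Let $T$ have $n$ leaves and $N=2n-3$ edges. Let $g(t)=\prod_{i=0}^N(t-i)$. The derivative $g'$ has $N$ distinct real zeros, none an integer, and we label them $p_e$ by the edges. Let $P(t)$ have uniform root distribution and edge matrices
$$M_e(t)=J+\frac{\epsilon}{t-p_e}(I-J).$$
For small $\epsilon>0$, the distributions $P(0),\ldots,P(N)$ are regular. The rational function $P(t)$ has at most a simple pole at each $p_e$, and it tends to the uniform distribution as $t\to\infty$. By partial fractions it is the uniform distribution plus $\sum_eG_e/(t-p_e)$, for some tensors $G_e$. Since
$$\sum_{i=0}^N\frac1{i-p_e}=-\frac{g'(p_e)}{g(p_e)}=0,$$
the average of $P(0),\ldots,P(N)$ is uniform. Thus every tree on $n$ leaves carries a regular mixture with $s=2n-2$ classes and this same distribution. For large $n$, two such trees can be more than $n/4>s/8$ moves apart.
\end{proof}

\end{document}
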